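\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Fix}{\mathrm{Fix}(S)}

\begin{document}

\title{A proof of the bubbling transition for two identical microbubble contrast agents with weak losses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the loss of complete synchronization of two identical encapsulated bubbles in a sinusoidal ultrasound field. Garashchuk and Sinelshchikov proposed a bubbling scenario for this process and supported it numerically. We prove that the bubbling transition occurs in the same equations, in infinitely many windows of the control parameters, when the viscous and radiation losses are small. As the distance between the bubbles grows, a synchronous strange attractor passes through strong synchronization, a subcritical pitchfork bifurcation, riddling and weak asynchrony to complete transversal instability. We identify the orbits that start and finish the transition. We also construct an asynchronous hyperchaotic set through which trajectories leave the synchronous attractor and return to it. This set survives symmetry breaking. It is of saddle type, and we do not prove that a hyperchaotic attractor exists.
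\end{abstract}

\section{Introduction}

The subject of this work is a pair of interacting microbubble contrast agents. These are gas bubbles with a thin shell that serve as scatterers in ultrasound imaging and as carriers of drugs \cite{Hoff}. Their response to the field can be regular or chaotic, and identical bubbles may or may not oscillate in synchrony.

Chaotic and hyperchaotic oscillations of two bubbles were found in \cite{G19}, and the effect of unequal radii was examined in \cite{G20}. Garashchuk and Sinelshchikov \cite{GS} attributed the destruction of synchronous chaos to a bubbling transition. In their scenario a hyperchaotic saddle set exists off the synchronization manifold. Subcritical pitchfork bifurcations make synchronous orbits transversally unstable, trajectories begin to make excursions through the saddle set, and finally a hyperchaotic attractor appears. A similar transition was later observed for three bubbles \cite{G24}. The evidence in these works is numerical. In particular, the saddle set and the pitchfork bifurcations were inferred in \cite{GS} from Lyapunov exponents and Poincar\'e sections.

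The general theory of bubbling, riddling and blowout was developed in \cite{AYYK,ABS,OS}. It starts from a chaotic attractor with given transversal exponents. Coupled quadratic maps were analysed in \cite{MMPM}, and the role of extremal periodic orbits was pointed out in \cite{HO}. To our knowledge, the hypotheses of this theory have not been verified for the bubble equations.

Our aim is to prove that the transition takes place in the model of \cite{GS}. The radius, static pressure, surface tension and shell elasticity are arbitrary, subject to one inequality that the SonoVue agent satisfies. The losses are assumed small. We obtain the saddle set, the first pitchfork bifurcation, the excursions, and each of the three states described in \cite{GS}. We also reach the stage at which all orbits of the synchronous attractor are transversally unstable, which the route in \cite{GS} does not attain. For losses of any size we reduce the same conclusions to a condition on one homoclinic tangency of a single bubble.

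The result has two limitations. First, the hyperchaotic set is not shown to be part of an attractor. Second, our windows lie at large amplitudes, frequencies and distances, far from the values simulated in \cite{GS}.

The proof uses the method of rescaling near a homoclinic tangency \cite{PT,MV} and the theory of Wang and Young \cite{WY}. For two uncoupled bubbles the tangency has corank two; see \cite{Mints} for generic tangencies of this kind. The Sundman transformation that we apply to the collapse was used for unforced bubbles in \cite{KS}.

Section \ref{s:system} contains the equations. In Section \ref{s:scenario} we prove the scenario for a class of four-dimensional maps, and in Section \ref{s:impl} we show that these maps occur in the model. Section \ref{s:end} summarizes the results.

\section{Main system of equations}\label{s:system}

The radii $R_1,R_2$ satisfy the Keller--Miksis equations with the de Jong shell and polytropic exponent $4/3$, as in \cite{GS}:
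\begin{equation}\label{main}
\Big(1-\frac{\dot R_i}{c}\Big)R_i\ddot R_i+\frac32\Big(1-\frac{\dot R_i}{3c}\Big)\dot R_i^2
=\frac1\rho\Big(1+\frac{\dot R_i}{c}+\frac{R_i}{c}\frac{\dd}{\dd t}\Big)P_i
-\frac1d\,\frac{\dd}{\dd t}\big(R_{3-i}^2\dot R_{3-i}\big),
\end{equation}
where
\begin{gather*}
P_i=P_e(R_i)-\Big(\frac{4\eta_L}{R_i}+\frac{4\kappa_S}{R_i^2}\Big)\dot R_i-P_{ac}\sin\omega t,\\
P_e(R)=\Big(P_0+\frac{2\sigma}{R_0}\Big)\frac{R_0^4}{R^4}-\frac{2\sigma}{R}-P_0-4\chi\Big(\frac1{R_0}-\frac1R\Big).
\end{gather*}
Here $R_0$ is the equilibrium radius and $P_0$ is the static pressure minus the vapor pressure. The liquid has density $\rho$, sound speed $c$, viscosity $\eta_L$ and surface tension $\sigma$. The shell has elasticity $\chi$ and viscosity $\kappa_S$. All these constants are positive. We assume $2\chi\ge\sigma$, so that $P_e'<0$. The SonoVue data in \cite{GS} are $\chi=0.22$ N/m and $\sigma=0.0725$ N/m. The control parameters are the amplitude $P_{ac}$ and the distance $d$.

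To measure the losses we fix positive $c^0,\eta^0,\kappa^0$ and put
\[
(1/c,\ \eta_L,\ \kappa_S)=\delta\,(1/c^0,\ \eta^0,\ \kappa^0).
\]
At $\delta=0$ the volumes $\mathcal V_i=R_i^3/3$ obey the Lagrangian
\begin{equation}\label{lagr}
\sum_{i=1}^2\Big(\frac{\rho\dot{\mathcal V}_i^2}{2R_i}-\mathcal U(R_i)-\mathcal V_iP_{ac}\sin\omega t\Big)+\frac{\rho\dot{\mathcal V}_1\dot{\mathcal V}_2}{d},
\qquad \mathcal U=\frac{A_1}{R}+A_2R^2+A_3R^3,
\end{equation}
where $A_1=(P_0+2\sigma/R_0)R_0^4>0$, $A_2=\sigma-2\chi$ and $A_3=(P_0+4\chi/R_0)/3>0$.

The stroboscopic map of \eqref{main} is four-dimensional and commutes with the exchange $S$ of the bubbles. The plane $\Fix$ is the synchronization manifold. A hyperbolic set has type $(k,l)$ if its stable and unstable dimensions are $k$ and $l$. Thus every invariant measure on a set of type $(2,2)$ has two positive Lyapunov exponents. We write $\lambda_{tr}$ for the largest exponent transversal to $\Fix$. An SRB measure is an invariant measure with a positive exponent and absolutely continuous conditional measures on unstable manifolds.

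We say that \emph{condition (T)} holds at $P_{ac}=P^*$ if the following three statements are true.
\begin{itemize}
\item[(T1)] A single bubble ($d=\infty$) has a saddle periodic orbit with multipliers $\nu_s,\nu_u$ such that $\nu_u<-1$, $|\nu_s\nu_u|<1$ and $\ln|\nu_s|/\ln|\nu_u|$ is irrational.
\item[(T2)] This orbit has a quadratic homoclinic tangency that unfolds generically with $P_{ac}$.
\item[(T3)] $\Delta'(0)\ne0$, where $\Delta$ is defined below.
\end{itemize}
By (T2), for small $\epsilon=1/d$ the subsystem on $\Fix$ has a tangency at a nearby amplitude. Along its homoclinic orbit the transversal variational equation has one solution decaying as $t\to-\infty$ and one decaying as $t\to+\infty$. We let $\Delta(\epsilon)$ be the angle between them at $t=0$. Note that $\Delta(0)=0$.

\section{Bubbling transition scenario}\label{s:scenario}

Consider a sequence of maps $G_j$ of the form
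\begin{equation}\label{nf}
\begin{aligned}
\bar U&=M-U^2+V^2+W+e_1, &\bar W&=e_3,\\
\bar V&=V+\beta_j\big[V(a+\bar U)+e_2\big],\qquad &\bar Z&=e_4,
\end{aligned}
\end{equation}
defined for $|U|,|V|\le5$ and $|W|,|Z|\le1$, with parameters $M\in[1,2]$ and $a\in[-1,0]$. We assume that $0<\beta_j\to0$ and that the $C^j$ norms of $e_1,\dots,e_4$, in variables and parameters, are at most $1/j$. Each $G_j$ is a diffeomorphism onto its image and commutes with $S:(V,Z)\mapsto(-V,-Z)$. In the model, $a$ will increase with the distance $d$ and $M$ will be a rescaled amplitude. In this section $o(1)$ denotes a quantity that tends to zero uniformly as $j\to\infty$.

Let $f_M(x)=M-x^2$ and $I_M=[M-M^2,M]$. The positive fixed point and the 2-cycle of $f_M$ are
\[
p=p(M)=\tfrac12\big(\sqrt{1+4M}-1\big),\qquad x_\pm=\tfrac12\big(1\pm\sqrt{4M-3}\big).
\]
We denote their continuations in $\Fix$ by $O_1$ and $O_2$. Let $M_*=1.5436\ldots$ be the band-merging value, at which $M-M^2=-p=-0.8392\ldots$

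\begin{theorem}\label{t:scenario}
There are an interval $\mathcal I$ near $M_*$, a rectangle $\mathcal N\subset\Fix$ and a number $\alpha_0\in(0,0.1)$ with the following property. Let $0<\alpha<\alpha_0$, let $j$ be large, and let $M\in\mathcal I$, $a\in[-1,-2/5]$.

\medskip\noindent
{\rm(A)} The rectangle $\mathcal N$ is mapped into its interior. Every ergodic measure $\mu$ in it satisfies
\begin{equation}\label{ltr}
\lambda_{tr}(\mu)=\beta_j\big(a+\langle U\rangle_\mu+o(1)\big),\qquad \langle U\rangle_\mu=\int U\,\dd\mu .
\end{equation}
For each $a$ there is a set $E_a\subset\mathcal I$ of positive measure such that, for $M\in E_a$, the map $G_j|_{\mathcal N}$ has an ergodic SRB measure $\mu_*$ whose support $A$ contains $O_1$ and $O_2$.

\medskip\noindent
{\rm(B)} The region $V>1/2$ contains a transitive hyperbolic set $SH$ of type $(2,2)$ with positive entropy.

\medskip\noindent
{\rm(C)} As $a$ increases, the following stages occur. Statements about $\mu_*$ and $A$ refer to $M\in E_a$.
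\begin{itemize}
\item[\rm(i)] \emph{Strong synchronization.} For $a\le-p-\alpha$, all orbits in a four-dimensional absorbing neighborhood of $\mathcal N$ converge to $\Fix$.
\item[\rm(ii)] \emph{Subcritical pitchfork.} At some $a=-p+o(1)$, two asynchronous fixed points of type $(2,2)$ merge with $O_1$, whose type changes from $(3,1)$ to $(2,2)$.
\item[\rm(iii)] \emph{Bubbling.} For $-p+\alpha\le a\le-\frac12-\alpha$, the orbit $O_1$ has type $(2,2)$ and $O_2$ has type $(3,1)$. There is a heteroclinic cycle $O_1\to SH\to O_2\to O_1$ whose first two connections are transversal. This interval has two distinguished parts.

If $a\le-p+\alpha_0$, the state is \emph{weakly synchronous}: $\lambda_{tr}(\mu_*)<0$ and the basin of $\mu_*$ has positive four-dimensional volume. It is locally riddled: every neighborhood of every point of $A$ contains an open set of points that reach $|V|>1/2$.

If $a\ge-\frac12-\alpha_0$, the state is \emph{weakly asynchronous}: $\lambda_{tr}(\mu_*)>0$, although $O_2\subset A$ is transversally stable.
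\item[\rm(iv)] \emph{Complete blowout.} For $a\ge-\frac12+\alpha$, every ergodic measure in $\mathcal N$ has $\lambda_{tr}>0$.
\end{itemize}
\end{theorem}

Formula \eqref{ltr} says that orbits lose stability in decreasing order of their mean values. We therefore begin with the extreme means.

\begin{lemma}\label{l:mean}
Let $M>M_*$ be sufficiently close to $M_*$. Every $f_M$-invariant probability measure on $I_M$ has mean in $[1/2,p]$. The value $1/2$ is attained only on the 2-cycle, and the value $p$ only at the fixed point.
\end{lemma}

\begin{proof}
By invariance, $\langle x\rangle=M-\langle x^2\rangle\le M-\langle x\rangle^2$, with equality only for a point mass. This proves the statements about $p$.

For the lower bound write $f=f_M$ and
\[
s=x_+-x_-,\quad t=x-x_-,\quad Y=f(x)-x=s+(s-2)t-t^2,\quad h(x)=\frac ts+\frac{t^2}{10}.
\]
Since $x+f(x)-1=t(s-t)$ and $f^2(x)-x=-Yt(s-t)$, we have
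\[
\Psi(x):=x+f(x)-1+h(f^2(x))-h(x)=t^2(s-t)\left[\frac{2-s+t}{s}+\frac{Y\big(Y(s-t)-2\big)}{10}\right].
\]
For $|x|\le p$ and $M$ near $M_*$, we have $1.78<s<1.79$ and $-0.45\le t\le1.24$. We claim that the bracket is positive there.

If $t\le0$, then $Y>1.67$, so the second term exceeds $0.16$, while the first exceeds $-0.14$. If $t\ge0$, we use $Y(Y(s-t)-2)\ge-1/(s-t)$. It then suffices that $(2-s+t)(s-t)/s>0.1$. This function is concave and exceeds $0.2$ at $t=0$ and at $t=1.24$. Hence $\Psi\ge Ct^2$ on $[-p,p]$ for some $C>0$.

Every orbit in $I_M$ enters $[M-M^2,p]$ within one step. Cut it into blocks that start in this interval. A block starting at $x\ge-p$ has length two, and a block starting at $x<-p$ has length three. For each block, take the sum of $x-1/2$ over its points and add the increment of $h$. For a block of length two this gives $\Psi(x)$. For a block of length three it tends to $\Psi(-p)+p-1/2>0$ as $M\to M_*$.

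The increments of $h$ telescope. So every time average of $x-1/2$ is nonnegative, and it vanishes only if the starting points of the blocks concentrate at $x_-$. The ergodic theorem completes the proof.
\end{proof}

Next we describe the dynamics away from $\Fix$. As $j\to\infty$, the map $G_j$ tends to
\[
G_\infty(U,V,W,Z)=\big(f_{M+V^2}(U)+W,\,V,\,0,\,0\big).
\]

\begin{lemma}\label{l:slow}
Let $x(V)$, for $V$ in a compact interval in $[-3,3]$, be a smooth branch of repelling points of period $\ell$ of $f_{M+V^2}$. Let $m(V)$ be the mean of the cycle. For large $j$, the map $G_j^\ell$ has a locally invariant, normally hyperbolic curve close to $\{(x(V),V,0,0)\}$. On this curve it acts by
\begin{equation}\label{slow}
V\mapsto V+\beta_j\ell\,\big[V(a+m(V))+o(1)\big],
\end{equation}
with the error small in $C^3$. For an even branch on $[-3,3]$ the curve can be taken symmetric, and then the error is odd.

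Suppose that two such branches $x_1,x_2$, possibly equal, are defined near a value $V_*$ with $M+V_*^2>2$. Then the center-unstable manifold of the first curve crosses transversally the strong stable leaf of each point of the second curve with $V$ near $V_*$. If the branches are equal, the crossing occurs off the curve.
\end{lemma}

\begin{proof}
The branch is a curve of fixed points of $G_\infty^\ell$. Its multipliers are $1,0,0$ and one number of modulus greater than one. We cut off the perturbation beyond the ends of the interval and apply the persistence theorem for normally hyperbolic manifolds \cite{HPS}; see \cite{Berger} for noninvertible maps. This gives the curve, its center-unstable and center-stable manifolds, and its strong stable leaves. They have sizes independent of $j$ and converge to those of $G_\infty$. Adding the increments of $V$ over $\ell$ steps gives \eqref{slow}.

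For $M+V_*^2>2$, the bounded orbits of $f_{M+V_*^2}$ form a repelling full two-shift that avoids $0$. So some point $x\ne x_1(V_*)$, as close to $x_1(V_*)$ as we wish, lands on $x_2(V_*)$ after $N$ steps with nonzero derivative.

For $G_\infty$, the center-unstable manifold of the first curve is a strip in the plane $W=Z=0$. The map $G_\infty^N$ sends a neighborhood of $(x,V_*)$ in this strip diffeomorphically onto a neighborhood of $(x_2(V_*),V_*)$ in the same plane. The plane is transversal to the strong stable leaves, so the intersections persist for large $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:scenario}]
Choose $M_0>M_*$ within the range of Lemma \ref{l:mean}, such that the critical orbit of $f_{M_0}$ lands on a repelling cycle and every subinterval of $I_{M_0}$ is eventually mapped onto $I_{M_0}$. Such parameters accumulate at $M_*$ \cite{dMvS}.

Take an interval $N$ slightly larger than $I_{M_0}$, with $f_M(N)\subset\operatorname{int}N$ and $f_M^2(N)=I_M$ for $M$ near $M_0$. Put $\mathcal N=N\times[-w_0,w_0]$ in the $(U,W)$ plane, with $w_0$ small. Then $T_j=G_j|_{\mathcal N}$ maps $\mathcal N$ into its interior.

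\smallskip\noindent
\emph{Step 1: transversal exponents.} On $\Fix$ the transversal block of $DG_j$ is
\[
\begin{pmatrix}1+\beta_j(a+\bar U+o(1))&o(\beta_j)\\ o(1)&o(1)\end{pmatrix}.
\]
It preserves the cone $|\dd Z|\le|\dd V|$. In this cone it multiplies $\dd V$ by $1+\beta_j(a+\bar U+o(1))$, which proves \eqref{ltr}. The other transversal exponent is negative, because the determinant is $o(1)$.

Any weak limit of $T_j$-invariant measures is an invariant measure of some $f_M$ on $I_M$. By Lemma \ref{l:mean},
\begin{equation}\label{range}
\tfrac12-o(1)\le\langle U\rangle_\mu\le p+o(1).
\end{equation}
This proves (iv) and gives the types of $O_1$ and $O_2$ in (iii).

In case (i), all invariant measures satisfy $a+\langle U\rangle_\mu\le-\alpha/2$. By compactness, long time averages of $a+U$ are then at most $-\alpha/3$, uniformly on $\mathcal N$. So an iterate of $G_j$ contracts the transversal directions uniformly over $\mathcal N$, and (i) follows.

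\smallskip\noindent
\emph{Step 2: the SRB measure.} The family $T_j$ converges in $C^3$ to $(U,W)\mapsto(f_M(U)+W,0)$. We apply \cite[Theorems 1, 2(1), 3(1) and 8]{WY}. Its nondegeneracy condition is $\partial\bar U/\partial W\ne0$. Its transversality condition holds at Misiurewicz parameters of the quadratic family; compare Corollary 3 there.

The conclusion is that there is $\lambda_0>0$, determined by the limit family, with the following property. In any interval around $M_0$ and for all large $j$, there is a set $E_a$ of positive measure on which $T_j$ has an SRB measure and every periodic orbit has an exponent at least $\lambda_0$. These statements do not require the condition on the Jacobian that is used elsewhere in \cite{WY}.

Let $\mu_*$ be an ergodic component of the SRB measure. It is hyperbolic, since $T_j$ contracts area. The exponents of a hyperbolic ergodic measure are limits of exponents of periodic orbits \cite{WS}. Hence the positive exponent of $\mu_*$ is at least $\lambda_0$.

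\smallskip\noindent
\emph{Step 3: the mean and the support of $\mu_*$.} The maps $T_j$ are bounded in every $C^r$ for $j\ge r$. Yomdin's local estimate \cite{Yomdin} therefore gives a radius $\varrho>0$, independent of large $j$, such that for every smooth arc $\Gamma$
\begin{equation}\label{yom}
\operatorname{length}T_j^n(\Gamma\cap B)\le C(\Gamma,j)\,e^{\lambda_0n/2}.
\end{equation}
Here $B$ is any Bowen ball, that is, the set of points whose first $n$ iterates stay within $\varrho$ of a given orbit.

Let $\Gamma$ be an arc of a $\mu_*$-typical unstable manifold. It lies in $A$, because the conditional densities are positive \cite{LY}. Almost every point of $\Gamma$ is generic for $\mu_*$ and has exponent at least $\lambda_0$ along $\Gamma$. Choose $\Gamma'\subset\Gamma$ of positive length on which the relevant time averages converge uniformly. For large $n$,
\begin{equation}\label{grow}
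\operatorname{length}T_j^n(\Gamma')\ge e^{3\lambda_0n/4}.
\end{equation}

We claim that, for some $\alpha_0>0$, some interval $\mathcal I$ around $M_0$ and all large $j$,
\begin{equation}\label{gap}
\tfrac12+2\alpha_0\le\langle U\rangle_{\mu_*}\le p-2\alpha_0 .
\end{equation}
Otherwise, by Lemma \ref{l:mean}, there is a sequence with $j\to\infty$ and $M\to M_0$ along which $\mu_*$ concentrates on the fixed point or on the 2-cycle.

Partition $\mathcal N$ into finitely many sets of diameter less than $\varrho$, including small neighborhoods of the points of that cycle. Orbits of $\Gamma'$ leave these neighborhoods with frequency $o(1)$, and otherwise visit them in cyclic order. So they have at most $e^{o(1)n}$ itineraries of length $n$. Each itinerary corresponds to a subset of a Bowen ball. Thus \eqref{yom} contradicts \eqref{grow}, and \eqref{gap} is proved.

The same two estimates show that arbitrarily late iterates of $\Gamma$ have diameter greater than $\varrho$. These iterates lie within $o(1)$ of $I_M\times\{0\}$. A fixed power of $f_{M_0}$ maps every subinterval of $I_{M_0}$ of length $\varrho/4$ onto $I_{M_0}$. After shrinking $\mathcal I$, some iterate of $\Gamma$ therefore crosses the local stable curves of both $O_1$ and $O_2$.

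It follows that $A$ contains $O_1$ and $O_2$, which completes (A). Since $\Gamma$ can be taken arbitrarily short and near any point of $A$, the set $W^s(O_1)\cap A$ is dense in $A$. The crossing argument also applies to $W^u(O_2)$, for all $M\in\mathcal I$, and gives the connection $O_2\to O_1$.

\smallskip\noindent
\emph{Step 4: the pitchfork.} Apply Lemma \ref{l:slow} to the branch $p(M+V^2)$, $|V|\le3$. On the resulting curve,
\begin{equation}\label{pitch}
\bar V=V+\beta_jV\big[a+p(M+V^2)+o(1)\big],
\end{equation}
where the error is even and $C^2$-small. Since $p'>0$, the bracket increases with $|V|$, and it also increases with $a$. It vanishes at $V=0$ for a single value $a=-p+o(1)$. For smaller $a$ there are two nonzero fixed points, both repelling along the curve, and for larger $a$ there are none. This proves (ii).

\smallskip\noindent
\emph{Step 5: the hyperchaotic set.} For $M'>2$ the map $f_{M'}$ has two repelling 3-cycles. The sums of their points are the roots of $\Sigma^2-\Sigma+2-M'=0$. We take the cycle with mean $(1+\sqrt{4M'-7})/6$. This mean increases with $M'$ and equals $-a$ when
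\[
M'=9a^2+3a+2\in[2.24,\,8].
\]
Put $V_*=\sqrt{M'-M}\in(0.8,2.6)$. By \eqref{slow}, there is a point $Q$ of period three with $V=V_*+o(1)$ that is repelling along its curve. So $Q$ has type $(2,2)$.

The manifold $W^u(Q)$ contains the center-unstable manifold of a short piece of the curve, of length independent of $j$. The strong stable leaf of $Q$ is $W^s_{loc}(Q)$. By Lemma \ref{l:slow}, $Q$ has a transversal homoclinic orbit along which $V$ stays close to $V_*$. The Smale--Birkhoff theorem gives a set $SH\ni Q$ as in (B).

\smallskip\noindent
\emph{Step 6: the bubbling interval.} For $a\ge-p+\alpha$, the bracket in \eqref{pitch} is positive on $[-3,3]$. Hence $W^u(O_1)$ contains the center-unstable manifold of that whole curve.

The 2-cycle of $f_{M+V^2}$ has mean $1/2$ for every $V$. For $a\le-\frac12-\alpha$, formula \eqref{slow} shows that all orbits on its curve converge to $O_2$. Hence $W^s(O_2)$ contains the center-stable manifold of that whole curve. Lemma \ref{l:slow} at $V=V_*$ now gives transversal intersections of $W^u(O_1)$ with $W^s(Q)$, and of $W^u(Q)$ with $W^s(O_2)$.

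The signs of $\lambda_{tr}(\mu_*)$ in (iii) follow from \eqref{ltr} and \eqref{gap}. When the sign is negative, $\mu_*$ is an ergodic SRB measure of the four-dimensional map with no zero exponents. Its basin then has positive volume \cite{PS}.

Finally, every neighborhood of a point of $A$ meets $W^s(O_1)$. By the inclination lemma its iterates accumulate on $W^u(O_1)$, which contains points with $|V|>1$. This proves local riddling.
\end{proof}

\section{Implementation of the bubbling transition scenario}\label{s:impl}

We now show that the maps \eqref{nf} are return maps of system \eqref{main}.

\begin{theorem}\label{t:impl}
{\rm(a)} Suppose that condition (T) holds. Then the $(P_{ac},d)$ plane contains a sequence of windows
\[
P_{ac}=P^{(j)}(M,a),\qquad d=d^{(j)}(a),\qquad (M,a)\in[1,2]\times[-1,0],
\]
accumulating at $(P^*,\infty)$, with $\partial_MP^{(j)}\ne0$ and $d^{(j)}$ increasing. In the $j$-th window, an iterate of the stroboscopic map has the form \eqref{nf} in suitable coordinates. Thus all conclusions of Theorem \ref{t:scenario} hold for \eqref{main}.

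{\rm(b)} For any positive $R_0,P_0,\rho,\sigma,\chi,c^0,\eta^0,\kappa^0$ with $2\chi\ge\sigma$, there are $\omega$ and $\delta_0>0$ such that condition (T) holds, at some amplitude, for all but countably many $\delta\in(0,\delta_0)$.
\end{theorem}

Part (a) is obtained by two successive rescalings. The first leads to a pair of coupled quadratic maps.

\begin{lemma}\label{l:first}
Assume (T) and fix $r$. There is a sequence of iterates of the stroboscopic map that converges in rescaled variables and parameters, in $C^r$ on bounded sets, to
\begin{equation}\label{quad}
\bar u=m-u^2-v^2+w,\qquad \bar v=2(b-u)v+Cz,\qquad \bar w=\bar z=0 .
\end{equation}
Here $C$ is a constant, $b$ is a negative multiple of $1/d$, and $S$ changes the signs of $v$ and $z$.
\end{lemma}

\begin{proof}
Put $\varpi=P_{ac}-P^*$ and $\epsilon=1/d$. At $\varpi=\epsilon=0$ the synchronous saddle has multipliers $\nu_s,\nu_s,\nu_u,\nu_u$. By (T1) there are no resonances of order two or higher. Sternberg's theorem with parameters \cite{IY} then gives linearizing coordinates of any prescribed finite smoothness. Averaging the linearization with its conjugate by $S$ makes it equivariant.

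We obtain stable coordinates $x_\pm$ and unstable coordinates $y_\pm$, with multipliers $\nu_{s\pm}$ and $\nu_{u\pm}$. The symmetry changes the signs of $x_-$ and $y_-$. Let $(X_+,X_-,Y_+,Y_-)$ be the transition map along the homoclinic orbit, from a point of $W^u_{loc}$ to a point of $W^s_{loc}$.

Let $y^*(\varpi,\epsilon)$ be the critical point of $y_+\mapsto Y_+(0,0,y_+,0)$. At $(0,0,y^*,0)$ define
\[
x^*=X_+,\qquad B=\partial Y_+/\partial x_+,\qquad \kappa=\partial Y_-/\partial y_- .
\]
Then $B\ne0$, since the transition map is invertible on $\Fix$. By (T2), the critical value of $Y_+$ has a nonzero derivative in $\varpi$.

At $\epsilon=0$ the system is a product. In the product of single-bubble linearizing charts, with $y_\pm=(y_1\pm y_2)/2$, we have $\kappa=0$ for all $\varpi$. At $\varpi=0$ and $x=0$ we also have
\begin{equation}\label{jet}
Y_+=A_0\big((y_+-y^*)^2+y_-^2\big)+\dots,\qquad Y_-=2A_0(y_+-y^*)y_-+\dots,\qquad A_0\ne0 .
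\end{equation}

The change from the product chart to our chart is tangent to the identity and commutes with the linear map. Hence it is the identity on $x=0$, and its $y$-component is $y+O(|y|^2)$. On $W^u_{loc}$ it alters $Y$ only by $O\big((|\varpi|+|y_+-y^*|^2+y_-^2)^2\big)$. So \eqref{jet} holds in our chart too, and $\partial_\varpi\kappa(0,0)=0$. On the curve of synchronous tangencies, $\kappa$ is a nonzero multiple of $\Delta$. By (T3),
\[
\kappa=\kappa_1\epsilon+O(\varpi^2+\epsilon^2),\qquad\kappa_1\ne0 .
\]

Compose the transition map with $k$ iterates of the linear map. Since $\nu_u<0$, we can choose the parity of $k$ so that $\kappa_1\nu_u^k<0$. With $\Gamma=\nu_{u+}^k$, set
\begin{gather*}
y_+=y^*-\frac{u}{A_0\Gamma},\qquad y_-=\frac{v}{A_0\Gamma},\qquad x_+=\nu_{s+}^kx^*-\frac{w}{A_0B\Gamma^2},\qquad x_-=\frac z{\Gamma^2},\\
m=A_0\Gamma y^*-A_0\Gamma^2\,Y_+(\nu_{s+}^kx^*,0,y^*,0),\qquad b=\tfrac12\kappa_1\nu_u^k\epsilon .
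\end{gather*}
For bounded $(m,b)$, the implicit function theorem determines $\varpi$ and $\epsilon$. They and their derivatives in $(m,b)$ are $O(|\nu_u|^{-k})$, and $\partial_m\varpi\ne0$. Consequently $\nu_{u\pm}^k/\nu_u^k\to1$ and $\nu_{u-}^k\kappa\to2b$.

Substitution in Taylor's formula, using \eqref{jet} and the symmetry, gives \eqref{quad}. The remainders, with their derivatives up to order $r$, are $O(k|\nu_u|^{-k}+|\nu_s\nu_u|^k)$. They tend to zero by (T1).
\end{proof}

The second rescaling takes place in a long periodic window of \eqref{quad}. We choose $b$ close to the last point of the critical cycle, which makes the transversal multiplier close to one.

\begin{proof}[Proof of Theorem \ref{t:impl}(a)]
Let $m_n$ be the parameter at which $0$ has period $n$ under $f_{m_n}$, with orbit
\[
x_0=0,\qquad x_1=m_n,\qquad x_2<x_3<\dots<x_{n-1}<0 .
\]
The points $x_{n-1},\dots,x_2$ are successive negative preimages of $0$. Hence $m_n=2+O(4^{-n})$, $x_{n-1}\to-\sqrt2$, and $x_i=-2+O(4^{i-n})$ for $2\le i<n$. Put $D_0=1$ and
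\[
D_i=\prod_{l=1}^i(-2x_l),\qquad \Lambda=-D_{n-1},\qquad
\Theta=\prod_{i=0}^{n-2}2(x_{n-1}-x_i),\qquad \beta=\frac{\Theta}{\sqrt2\,\Lambda}.
\]
For $i\ge1$ we have $-D_i\asymp4^i$, and $D_i\to-4^i$ for fixed $i$. The product $\Theta$ has exactly two negative factors, so $\Theta\asymp(4-2\sqrt2)^n\to+\infty$. Therefore $\beta\to0$ and $\Lambda^{-1}=o(\beta)$.

Define $b=b(a)$ by
\[
\prod_{i=0}^{n-1}2(b-x_i)=1+\beta a .
\]
For $b=x_{n-1}+\zeta/(2\Theta)$ with bounded $\zeta$, the left side is $\zeta(1+O(n/\Theta))$. So there is an analytic solution with $\zeta=1+o(1)$, and it increases with $a$. Since $b<0$, the distance $d$ increases with $a$.

Let $m=m_n+\frac32M\Lambda^{-2}$. Start an orbit of \eqref{quad} at
\[
u_0=-U/\Lambda,\qquad v_0=V/(\sqrt{C_0}\,\Lambda),\qquad w_0=W/\Lambda^2,\qquad z_0=0,
\]
where $C_0>0$ is chosen below. The deviations $y_i=u_i-x_i$ satisfy
\begin{equation}\label{sum}
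\frac{y_{i+1}}{D_i}=w_0+\sum_{l=0}^i\frac{m-m_n-y_l^2-v_l^2}{D_l},\qquad v_{i+1}=2(b-x_i-y_i)v_i .
\end{equation}
As $4-2\sqrt2<6/5$, induction gives $y_i=O(4^i\Lambda^{-2})$ for $1\le i\le n$ and $v_i=O((6/5)^i\Lambda^{-1})$ for $i<n$.

We evaluate the sum in \eqref{sum} at $i=n-1$. The terms $y_l^2$ with $l\ge1$ contribute $O(\Lambda^{-3})$, and $\sum1/D_l\to2/3$. By dominated convergence, $\sum v_l^2/D_l=-(C_0+o(1))v_0^2$ for some constant $C_0$. This constant is positive: the terms $l=0$ and $l=1$ give $v_0^2$ and $-(2+o(1))v_0^2$, and all later terms are negative. Thus
\[
\bar U=-\Lambda y_n=M-U^2+V^2+W+o(1).
\]

For the transversal variable,
\[
\frac{v_n}{v_0}=(1+\beta a)\prod_{i=0}^{n-1}\Big(1-\frac{y_i}{b-x_i}\Big).
\]
The factors with $i\le n-2$ have product $1+O(\Lambda^{-1})=1+o(\beta)$. The last step of the recursion gives $y_{n-1}=-(\bar U+o(1))/(2\sqrt2\,\Lambda)$, so the last factor is $1+\beta(\bar U+o(1))$. Hence
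\[
\bar V=V\big(1+\beta(a+\bar U)+o(\beta)\big).
\]
These estimates hold for bounded complex variables and parameters. By Cauchy's inequalities they hold for all derivatives.

Given $j$, choose $n$ so large that the errors are below $1/(3j)$ in $C^j$. Next let $z_0$ be a multiple of $Z$ so small that it adds at most the same amount. Finally take $k$ sufficiently large in Lemma \ref{l:first}, with $r=j$. This gives \eqref{nf}.
\end{proof}

To prove (b), we need a tangency for a single bubble. We find it among oscillations of large amplitude, where the field acts essentially only during the collapses.

\begin{lemma}\label{l:std}
Let $\delta=0$ and $d=\infty$. For a suitable sequence of frequencies, a rescaled return map of the bubble converges, with all derivatives on bounded sets, to the standard map
\begin{equation}\label{std}
\psi^c=\psi+J/2,\qquad \bar J=J+K\cos\psi^c,\qquad\bar\psi=\psi^c+\bar J/2 .
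\end{equation}
Here $\psi$ is the phase of the field, and $K$ is proportional to $P_{ac}$.
\end{lemma}

\begin{proof}
Take a large energy $E$ as the unit of energy and $A_1/E$ as the unit of length. Choose the unit of time so that $\rho=1$. Then
\[
\mathcal U=\frac1R+s\Big(\frac RL\Big)^2+\Big(\frac RL\Big)^3,\qquad L\asymp E^{4/3},\qquad s=O(L^{-1/4}).
\]
Write the acoustic pressure as $L^{-1/2}\dot F$, where $F=F_0L^{-2}\cos\Omega t$. The sign of $F_0$ can be reversed by a shift of time. Put
\[
\Pi=R\dot R+L^{-1/2}F,\quad r=\frac RL,\quad y=\frac{R\Pi}{\sqrt L},\quad h=\frac{R\Pi^2}2+\mathcal U,\quad \dd t=L^{5/2}r^2\,\dd\theta .
\]
With $g=h-3sr^2-4r^3$, the equations of motion become
\begin{equation}\label{reg}
r'=y-Fr,\qquad y'=g-\tfrac12F^2r,\qquad h'=Fg-\tfrac12F^2y .
\end{equation}
They are considered on the level $y^2/2-hr+sr^3+r^4=-1/L$ of a first integral. Our section is $y=0$ with $r$ near $1$, which corresponds to maximal expansion.

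For $F=0$ the period in $t$ is $L^{5/2}\mathcal T_L(h)$. The function $\mathcal T_L$ is analytic near $h=1$. By scaling, it converges to $\mathcal Th^{1/3}$ with $\mathcal T>0$.

Let $(r_0,y_0,t_0)(\theta)$ be one period of the unforced orbit with $h=1$, with the collapse at $\theta=0$ and $t_0(0)=0$. The $\theta$-interval is bounded, $r_0\asymp L^{-1}+\theta^2$, and $r_0$ is monotone on each side of zero. At $\theta=q/\sqrt L$,
\[
Lr_0\to1+q^2/2,\qquad t_0\to\tau(q)=q+q^3/3+q^5/20 .
\]
The integral $\Phi(\Omega)=\int_{\mathbb R}\cos(\Omega\tau(q))\,\dd q$ is the Fourier transform of the nonzero even function $\dd q/\dd\tau\in L^2(\mathbb R)$. So $\Phi(\Omega_*)\ne0$ for some $\Omega_*>0$. Choose $\Omega\to\Omega_*$ so that $\Omega L^{5/2}\mathcal T_L(1)\in4\pi\mathbb Z$, and set
\[
\psi=\Omega t \bmod 2\pi,\qquad J=\tfrac13\Omega\mathcal TL^{5/2}(h-1),\qquad K=\tfrac13\Omega\mathcal T\,\Phi(\Omega_*)F_0 .
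\]

Let the initial values $\psi,J$ and the parameter $K$ range over a bounded subset of $\mathbb C^3$. Write $(r,y,h)=(r_0,y_0,1)+L^{-5/2}\zeta$ and $t=t_0+\vartheta$. After a shift of $t$ by whole periods of the field, $\vartheta$ is initially bounded. As long as $|\zeta|,|\vartheta|\le H$ for a fixed $H$,
\begin{align*}
\zeta'&=\mathcal A(\theta)\zeta+F_0\sqrt L\,\cos\big(\Omega(t_0+\vartheta)\big)\,(-r_0,0,g_0)+O(L^{-3/2}),\\
\vartheta'&=2r_0\zeta_1+O(L^{-5/2}).
\end{align*}
Here $\mathcal A$ is the bounded matrix of the unforced variational equation, and $g_0$ is $g$ on the unforced orbit.

By variation of constants, the forcing enters through integrals $\int\sqrt L\,e^{\pm i\Omega t_0}\mathcal G\,\dd\theta$, with $\mathcal G$ bounded in $C^1$. We have $\sqrt L/t_0'=(Lr_0)^{-2}$. One integration by parts therefore shows that the region $|\theta|\ge N/\sqrt L$ contributes $O(N^{-4})$. In the remaining region $\mathcal G$ is constant up to $o(1)$, and the integral tends to $\mathcal G(0)\int_{-N}^Ne^{\pm i\Omega_*\tau}\dd q$.

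Let $L\to\infty$ and then $N\to\infty$. Since $r_0(0)\to0$ and $g_0(0)\to1$, the forcing reduces to one jump of $\zeta$ at $\theta=0$, equal to
\[
\big(0,\ 0,\ F_0\Phi(\Omega_*)\cos\Omega\vartheta(0)\big).
\]
The value $\vartheta(0)$ is determined, up to $o(1)$, by the unforced motion before the jump. Also, the partial integrals of $e^{\pm i\Omega_*\tau}$ are bounded. So for large $L$, the quantities $\zeta$ and $\vartheta$ obey a bound independent of $H$. Choosing $H$ above this bound justifies the estimates over the whole period.

The jump changes the first integral by only $O(L^{-7/2})$. A displacement of order $L^{-5/2}$ in $\theta$ near the collapse takes time $O(L^{-2})$. Hence, up to $o(1)$, the orbit spends time $L^{5/2}\mathcal T_L(h)/2$ before the collapse and $L^{5/2}\mathcal T_L(\bar h)/2$ after it. This is \eqref{std}, with $\psi^c$ the phase at the collapse. The convergence is uniform for complex data, so the derivatives converge as well.
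\end{proof}

\begin{proof}[Proof of Theorem \ref{t:impl}(b)]
\emph{The tangency.} Tangencies in the standard map are well known \cite{Duarte}. We construct one with a negative multiplier, by the anti-integrable method of \cite{AA}. After a shift by $\pi/2$, successive collapse phases in \eqref{std} satisfy
\[
\psi_{i+1}-2\psi_i+\psi_{i-1}=-K\sin\psi_i .
\]
For $K>4$, the zero solution is a saddle with $\nu_u<-1$.

Let $K$ be large and $|\psi_0|\le3K/5$. The equations
\[
\psi_i=\arcsin\frac{2\psi_i-\psi_{i-1}-\psi_{i+1}}K,\qquad i\ge1,
\]
define a contraction on the sequences that tend to zero and satisfy $|\psi_i|\le\pi/4$. Its fixed point gives an arc of the stable manifold,
\[
\psi_1=w(\psi_0,K)=-\arcsin(\psi_0/K)+O(1/K).
\]
The first and second derivatives of $w$ are $O(1/K)$. By reversibility, $\psi_{-1}=w(\psi_0,K)$ is an arc of the unstable manifold. The splitting between the two arcs is $2\psi_0-K\sin\psi_0-2w$.

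For $\psi_0=2\pi l+\pi/2+\xi$ and $K=4\pi l+k$, with $l$ a large integer and $\xi,k$ bounded, the splitting equals
\[
4\pi/3-k+2\xi+K(1-\cos\xi)+O(1/K).
\]
It has a nondegenerate minimum at $\xi=O(1/K)$. The minimal value is $4\pi/3-k+O(1/K)$, and its derivative in $k$ is $-1+O(1/K)$. Where this value vanishes, there is a quadratic tangency that unfolds generically.

Such a tangency persists under small perturbations of the family. By Lemma \ref{l:std}, the bubble with $\delta=0$ has one for some large $L$. We fix this $L$ and the corresponding $\omega$. For small $\delta$ the tangency continues along an analytic curve $P^*(\delta)$, which gives (T2).

\smallskip\noindent
\emph{Dissipation.} Solving the single-bubble equation for $\ddot R$ and differentiating, we find
\[
\frac{\partial\ddot R}{\partial\dot R}=-\frac{3\dot R}R+\frac{2\ddot R}c+\frac{P_e'(R)}{\rho c}-\frac{4\eta_L}{\rho R^2}-\frac{4\kappa_S}{\rho R^3}+O(\delta^2).
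\]
The first two terms integrate to zero over the periodic orbit, and the next three are negative. By Liouville's formula, $\ln|\nu_s\nu_u|=-C_1\delta+O(\delta^2)$ with $C_1>0$. In particular, $\ln|\nu_s|/\ln|\nu_u|$ is a nonconstant analytic function of $\delta$. It is irrational outside a countable set, which gives (T1).

\smallskip\noindent
\emph{The coupling.} Since $\Delta'(0)$ is continuous in $\delta$, it suffices to check (T3) at $\delta=0$. By \eqref{lagr}, the tangential and transversal variations of the volume along a synchronous orbit satisfy
\[
\frac{\dd}{\dd t}\Big[\Big(\frac1R+\epsilon\Big)\dot\varphi\Big]+q(t)\varphi=0,\qquad
\frac{\dd}{\dd t}\Big[\Big(\frac1R-\epsilon\Big)\dot\xi\Big]+q(t)\xi=0,
\]
with the same function $q$. Consequently,
\begin{equation}\label{green}
\frac{\dd}{\dd t}\Big[\Big(\frac1R-\epsilon\Big)\dot\xi\varphi-\Big(\frac1R+\epsilon\Big)\dot\varphi\xi\Big]=-2\epsilon\,\dot\xi\dot\varphi .
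\end{equation}

Along the orbit of tangency, the first equation has a solution $\varphi$ that decays exponentially at both ends. Let $\xi^u$ and $\xi^s$ be the solutions of the second that decay at $-\infty$ and $+\infty$. Choose the time origin so that $\varphi(0)\ne0$, and normalize all three solutions to equal $1$ there. As $\epsilon\to0$, the solutions $\xi^u$ and $\xi^s$ tend to $\varphi$ with uniform exponential bounds on their half-lines. Integrating \eqref{green} over the two half-lines gives
\[
\dot\xi^u(0)-\dot\xi^s(0)=-2\epsilon R(0)\int_{-\infty}^{\infty}\dot\varphi^2\,\dd t+o(\epsilon).
\]
The integral is positive, so $\Delta'(0)\ne0$.
\end{proof}

We finish with bubbles whose equilibrium radii $R_{10}$ and $R_{20}$ differ.

\begin{corollary}
Fix a parameter point in one of the windows, as in Theorem \ref{t:scenario}, and let $R_{10}$ and $R_{20}$ be sufficiently close to $R_0$. Then the hyperchaotic set $SH$ persists. In stage (i) the absorbing neighborhood persists, and its attractor approaches $\Fix$ as the mismatch tends to zero. In stage (iii) the orbits $O_1$ and $O_2$ keep their types. Every neighborhood of $O_1$ then contains trajectories that stay near $SH$ for an arbitrarily long time and afterwards converge to $O_2$.
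\end{corollary}

\begin{proof}
The mismatch is a $C^1$-small perturbation of the return map. Hyperbolic sets, absorbing neighborhoods and the transversal connections $O_1\to SH\to O_2$ persist under such perturbations. The maximal invariant set in an absorbing neighborhood depends upper semicontinuously on the map. The last statement follows from the inclination lemma.
\end{proof}

\section{Conclusion}\label{s:end}

We have proved that two identical contrast agents with weak losses undergo a bubbling transition in infinitely many windows of amplitude and distance. In each window the transversal exponent of a synchronous measure is given, to leading order, by its mean value. The transition starts with a subcritical pitchfork bifurcation of a fixed point of the return map and ends when a 2-cycle loses stability. The strange attractor is transversally stable on average at the beginning of this interval and unstable at its end. The hyperchaotic saddle set postulated in \cite{GS} exists throughout. Both this set and the excursions through it persist for slightly different bubbles.

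Two parts of the picture in \cite{GS} remain without proof. For the measured losses of SonoVue, our result is conditional on (T), which could be tested by a computer-assisted study of one bubble. We also do not know whether the trajectories that leave the domain of our return map form an attractor with two positive Lyapunov exponents. That question depends on the global dynamics outside the neighborhood of the homoclinic orbit.

\end{document}
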